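\documentclass[preprint,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{A Birkhoff theorem for asymptotically locally flat spacetimes\\
and uniqueness of black flowers in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary sector of purely quadratic Bergshoeff-Hohm-Townsend gravity is
solved under the asymptotic conditions of Barnich, Troessaert, Tempo and
Troncoso. It is shown that every stationary solution of positive mass coincides
near infinity with a rotating black flower, a metric fixed by the mass, the
angular momentum and one function on the circle. The proof does not assume
axisymmetry, analyticity, an algebraic type, a sign of the curvature or the
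presence of a horizon. It holds for a wider class of metrics, whose relative
corrections decay as $r^{-\delta}$ with $\delta>(\sqrt3-1)/2$. This bound is
optimal: at the critical exponent we prove that there are stationary solutions
that are not conformally flat. In the absence of naked singularities the flower
fills the whole exterior region, so that solitons, ergoregions and multiple or
degenerate horizons are ruled out. The first law and a bound on the angular
momentum then follow for all stationary black holes in the class.
\end{abstract}
\maketitle

\section{Introduction}

Vacuum solutions of three-dimensional general relativity are locally of
constant curvature, which makes its black holes easy to classify. The massive
gravity of Bergshoeff, Hohm and Townsend (BHT) \cite{BHT} propagates gravitons,
and there black hole uniqueness is a problem in partial differential equations,
as it is in four dimensions. We deal with the purely quadratic theory
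\cite{Deser},
\begin{equation}
I[g]=\frac{1}{16\pi G}\int d^3x\sqrt{-g}
\left(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\right).
\end{equation}
Let $S_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$ be the Schouten tensor, and set
$\sigma=\tr S$, $\sigma_2=\frac12(\sigma^2-\tr S^2)$ and
$C_{\alpha\mu\nu}=\nabla_\alpha S_{\mu\nu}-\nabla_\mu S_{\alpha\nu}$. By means
of the identity $\nabla^\alpha\nabla_\mu S_{\alpha\nu}=\nabla_\mu\nabla_\nu\sigma
+3(S^2)_{\mu\nu}-g_{\mu\nu}\tr S^2$, the field equations take the known form
\cite{Tekin,AKT}
\begin{equation}
E_{\mu\nu}:=\nabla^\alpha C_{\alpha\mu\nu}-\Theta_{\mu\nu}=0\ ,\qquad
\Theta:=S^2-\sigma S+\sigma_2\,g\ . \label{FE}
\end{equation}
Their trace is $\sigma_2=0$.

This theory has asymptotically locally flat black holes, both static and
rotating \cite{OTT,GOTT}. Barnich, Troessaert, Tempo and Troncoso
\cite{BTTT,TTT} found that the static one belongs to an infinite-dimensional
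family of ``black flowers'',
\begin{equation}
ds^2=-(br-\mu)du^2-2du\,dr+
\left(r-\mathcal A(\phi)-\mathcal B(\phi)e^{-bu/2}\right)^2d\phi^2\ ,
\label{BF}
\end{equation}
which are conformally flat, and are static for $\mathcal B=0$. They also gave
fall-off conditions with BMS$_3$ symmetry that contain these metrics, together
with the corresponding charges. Since (\ref{BF}) comes from an ansatz, it leaves
open which other black holes satisfy these conditions.

The classification results that we know of for BHT gravity start from an
algebraic type \cite{AA} or from a prescribed form of the metric \cite{AHJ,KK}.
For the purely quadratic theory, Ref.~\cite{AKT} discusses the algebraic types
of the conformally flat solutions and leaves the remaining solutions as an open
problem. In Riemannian signature there are rigidity theorems for (\ref{FE}) on
compact manifolds \cite{GV} and on complete ones with $R\geq0$ \cite{CMM}. They
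do not apply to black flowers, which are noncompact and have $R<0$.

Here we determine all the stationary solutions of positive mass that obey the
conditions of \cite{BTTT}. Section \ref{Rot} adds angular momentum to
(\ref{BF}), and Section \ref{Fall} gives the fall-off and the precise
statements. In Section \ref{Twist} the stationary Killing vector is shown to be
hypersurface orthogonal. In Section \ref{Static} the remaining equations are
reduced to a homogeneous system of ordinary differential equations, which forces
the metric to be a flower near infinity. Section \ref{Global} continues the
solution down to the horizon, and Section \ref{Sharp} shows that the required
decay rate cannot be lowered. Charges and thermodynamics are treated in Section
\ref{Thermo}.

\section{Rotating black flowers}\label{Rot}

A shift of $r$ removes $\mu$ from (\ref{BF}) and puts the horizon at $r=0$. For
constants $b>0$ and $a$, consider
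\begin{equation}
ds^2=-br\left(du+\frac a2d\phi\right)^2-2\left(du+\frac a2d\phi\right)dr
+W^2d\phi^2\ , \label{RBF}
\end{equation}
where $\phi$ has period $2\pi$ and $W=r+\cR(\phi)-\mathcal B(\phi)e^{-bu/2}$,
with $\cR$ and $\mathcal B$ periodic. In terms of $\tilde u=u+a\phi/2$ this is
locally of the form (\ref{BF}). Hence it is a conformally flat solution, with
\begin{equation}
S_{\mu\nu}dx^\mu dx^\nu=-\frac b2\,W d\phi^2\ ,\qquad R=-\frac{2b}{W}\ .
\label{Sfl}
\end{equation}
The change of coordinates does not respect the period of $\phi$, so $a$ is a new
global parameter. This is the analogue of the improper boost used in \cite{OTT}.

From now on $\mathcal B=0$. With $t=u+b^{-1}\log r$, the metric for $r>0$ is
\begin{equation}
ds^2=-br\left(dt+\frac a2d\phi\right)^2+\frac{dr^2}{br}
+\big(r+\cR(\phi)\big)^2d\phi^2\ , \label{flower}
\end{equation}
and we call it a \emph{rotating black flower}. In the coordinates
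$U=-e^{-b\tilde u/2}$, $V=br\,e^{b\tilde u/2}$ it reads
\begin{equation}
ds^2=-\frac4{b^2}dU\,dV+\left(\cR(\phi)-\frac{UV}b\right)^2d\phi^2\ ,
\label{Kruskal}
\end{equation}
with $(U,V,\phi)\sim(e^{-\pi ab/2}U,e^{\pi ab/2}V,\phi+2\pi)$. If $\cR>0$, the
Killing vector $\partial_u=\frac b2(V\partial_V-U\partial_U)$ has a regular
bifurcate horizon at $UV=0$, with surface gravity $\kappa=b/2$ and line element
$\cR(\phi)\,d\phi$. The case $a=0$ gives the static flowers of \cite{BTTT}, and
constant $\cR$ gives the black holes of \cite{OTT,GOTT}.

\section{Stationary fall-off conditions and uniqueness}\label{Fall}

Throughout, $f=\Or(r^p)$ means that $r^{-p}(r\partial_r)^i\partial_\phi^jf$ is
bounded at large $r$ for all $i,j\geq0$. The conditions of \cite{BTTT} are
\begin{equation}
\Delta g_{AB}=h_{AB}\,r+\Or(1)\ ,\qquad \Delta g_{rr}=\Or(r^{-3})\ ,\qquad
\Delta g_{Ar}=\Or(r^{-1})\ , \label{BC0}
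\end{equation}
where $x^A=(u,\phi)$ and $\Delta g$ is the deviation from
$-du^2-2du\,dr+r^2d\phi^2$. A metric is called stationary if its components do
not depend on $u$, and we write $\xi=\partial_u$.\footnote{This covers any
Killing vector that is asymptotically a supertranslation with parameter
$T(\phi)>0$. Normalize it so that $\oint d\phi/T=2\pi$, use $\tilde r=Tr$ and
$d\tilde\phi=d\phi/T$ on the surface $u=0$, and take its flow parameter as the
new time. Then (\ref{BC0}) holds again.} We allow the weaker fall-off
\begin{align}
g_{uu}&=-b(\phi)\,r+\Or(r^{1-\delta})\ ,& g_{ur}&=-1+\Or(r^{-\delta})\ ,&
g_{rr}&=\Or(r^{-1-\delta})\ ,\nonumber\\
g_{u\phi}&=h(\phi)\,r+\Or(r^{1-\delta})\ ,&
g_{\phi\phi}&=r^2+\Or(r^{2-\delta})\ ,&
g_{r\phi}&=\Or(r^{1/2-\delta})\ , \label{BC}
\end{align}
with $0<\delta\leq1/2$. The conditions (\ref{BC0}) imply (\ref{BC}) with
$\delta=1/2$, $b=-h_{uu}$ and $h=h_{u\phi}$.

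We assume that $b(\phi)$ is positive for at least one value of $\phi$. Since the
mass is $\oint b^2d\phi/64\pi G$ \cite{BTTT}, this holds whenever $\xi$ is
timelike at large $r$ and the mass is not zero. Where $\xi$ is timelike, the
metric can be written as
\begin{equation}
ds^2=-N^2(du+A)^2+\gamma\ ,
\end{equation}
with a function $N>0$, a one-form $A$ and a Riemannian metric $\gamma$ on the
two-dimensional space of orbits $\Sigma$. Define
\begin{equation}
\delta_*=\frac{\sqrt3-1}2\simeq0.366\ .
\end{equation}
The following three statements will be proved.

\medskip\noindent
\textbf{(A) Birkhoff theorem.} \emph{Let $g$ be a smooth stationary solution of
(\ref{FE}) for large $r$ that satisfies (\ref{BC}) with $\delta>\delta_*$. Then
$b$ is constant, and near infinity $g$ is isometric to a rotating black flower
(\ref{flower}), with $\xi=\partial_t$ and
\begin{equation}
a=-\frac1{\pi b}\oint h\,d\phi\ . \label{a}
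\end{equation}
If $\xi$ is hypersurface orthogonal, any $\delta>0$ suffices.}

\medskip\noindent
\textbf{(B) Black hole uniqueness.} \emph{Suppose in addition that $g$ extends
as a smooth solution to a connected oriented region $\mathbb R\times\Sigma$ on
which $\xi$ is timelike. Suppose also that every geodesic of $(\Sigma,\gamma)$
of finite length, along which $N$ is bounded away from zero, has an endpoint in
$\Sigma$. Then this region is the full exterior $r>0$ of (\ref{flower}), and
$\cR\geq0$. If the Ricci scalar is bounded, then $\cR>0$.}

\medskip\noindent
\textbf{(C) Optimality.} \emph{For every constant $b>0$ there is a stationary
axisymmetric solution for large $r$ that satisfies (\ref{BC}) with
$\delta=\delta_*$ and is not conformally flat.}

\medskip
The condition on geodesics in (B) says that the region can end at a finite
distance only where $\xi$ ceases to be timelike. It allows any number of
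horizons, degenerate or not, as well as ergosurfaces, further ends and any
topology.

We will need the asymptotic form of the quotient geometry. Let $D$, $\Delta$ and
$K$ be the connection, Laplacian and Gauss curvature of $\gamma$. On any closed
arc where $b>0$, (\ref{BC}) gives
\begin{equation}
N^2=br\big(1+\Or(r^{-\delta})\big)\ ,\qquad
A_r=\frac{1+\Or(r^{-\delta})}{br}\ ,\qquad
A_\phi=-\frac hb+\Or(r^{-\delta})\ , \label{NA}
\end{equation}
and $\gamma=(\theta^1)^2+(\theta^2)^2+\Or(r^{-\delta})$. Here
$\theta^1=dr/\sqrt{br}$, $\theta^2=r\,d\phi$, and estimates of tensors refer to
components in this frame. The dual vectors $\sqrt{br}\,\partial_r$ and
$r^{-1}\partial_\phi$ lower the order in $r$ by $1/2$ and by $1$, respectively.
Angular derivatives therefore affect only the remainders, and the leading terms
are those of (\ref{flower}):
\begin{align}
DN&=\frac b2\theta^1+\Or(r^{-\delta})\ ,&
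\frac{DDN}N&=\frac b{2r}\theta^2\otimes\theta^2+\Or(r^{-1-\delta})\ ,\nonumber\\
K&=-\frac b{2r}+\Or(r^{-1-\delta})\ ,&
\Delta\log r&=\frac b{2r}+\Or(r^{-1-\delta})\ . \label{asym}
\end{align}

\section{Vanishing of the twist}\label{Twist}

The twist of $\xi$ obeys a linear equation of second order, which we derive
first. Let $(X\times Y)_\mu=\varepsilon_{\mu\alpha\beta}X^\alpha Y^\beta$ and
$(\curl X)_\mu=\varepsilon_{\mu\alpha\beta}\nabla^\alpha X^\beta$, where
$\varepsilon_{\mu\nu\rho}\varepsilon^{\alpha\beta\rho}
=\delta_\mu^\beta\delta_\nu^\alpha-\delta_\mu^\alpha\delta_\nu^\beta$. On
tensors the curl acts on the first index. The Cotton-York tensor $C=\curl S$ is
symmetric and traceless, and (\ref{FE}) reads $\curl C=\Theta$.

Define the vector $w$ and the twist $\tau$ by
$\nabla_\mu\xi_\nu=\varepsilon_{\mu\nu\rho}w^\rho$ and $\tau=\xi\cdot w$. Using
$\nabla_\mu\nabla_\nu\xi_\rho=R_{\rho\nu\mu\sigma}\xi^\sigma$ and
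$R_{\mu\nu\rho\sigma}=\varepsilon_{\mu\nu\alpha}\varepsilon_{\rho\sigma\beta}
G^{\alpha\beta}$, with $G=S-\sigma g$ the Einstein tensor, one finds
\begin{gather}
\curl\xi=-2w\ ,\qquad
\nabla_\mu w^\lambda=-\varepsilon_{\mu\alpha\beta}\xi^\alpha G^{\beta\lambda}\ ,
\nonumber\\
\nabla(\xi\cdot\xi)=2\,\xi\times w\ ,\qquad \nabla\tau=-\xi\times S\xi\ .
\label{kill}
\end{gather}
For any symmetric tensor $Z$ one has $\curl(Z\xi)=(\curl Z)\xi+Zw-(\tr Z)w$.
Moreover, $\curl(Sw)=Cw+SG\xi-\tr(SG)\xi$. On shell $SG=\Theta$ is traceless, so
that
\begin{equation}
\curl(S\xi)=C\xi+Sw-\sigma w\ ,\qquad
\curl(C\xi)=\Theta\xi+Cw=\curl(Sw)\ . \label{curls}
\end{equation}
Thus the one-form
\begin{equation}
q=C\xi-Sw
\end{equation}
is closed, as one expects of a Noether charge \cite{Wald} when the Lagrangian
vanishes on shell. Since $q$ is also invariant under $\xi$, Cartan's formula
shows that $q\cdot\xi$ is constant.

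The divergence of the last equation in (\ref{kill}) is
$\Box\tau=\xi\cdot\curl(S\xi)+2S(\xi,w)$. Together with (\ref{curls}), this
gives $q\cdot\xi=\Box\tau-4S(\xi,w)+\sigma\tau$. The scalar product of the last
two equations in (\ref{kill}) gives $S(\xi,w)=s\tau+DN\cdot D\tau/N$, where
\begin{equation}
s:=\frac{S(\xi,\xi)}{\xi\cdot\xi}\ .
\end{equation}
As $\Box\tau=\Delta\tau+DN\cdot D\tau/N$, we arrive at
\begin{equation}
\Delta\tau-\frac3NDN\cdot D\tau+(\sigma-4s)\tau=q\cdot\xi=\text{const}\ .
\label{twisteq}
\end{equation}

Let us evaluate this equation at large $r$, on a closed arc where $b>0$. Up to a
sign fixed by the orientation, (\ref{NA}) yields
\begin{equation}
\tau=\frac{N^3}{2\sqrt{\det\gamma}}(\partial_rA_\phi-\partial_\phi A_r)
=\frac12b'(\phi)+\Or(r^{-\delta})\ . \label{tau}
\end{equation}
The standard reduction formulas for the Ricci tensor give
\begin{equation}
2\sigma=K-\frac{\Delta N}N+\frac{\tau^2}{N^4}\ ,\qquad
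2s=-K-\frac{\Delta N}N-\frac{5\tau^2}{N^4}\ ,
\end{equation}
so that, by (\ref{asym}),
\begin{equation}
\sigma=-\frac b{2r}+\Or(r^{-1-\delta})\ ,\qquad s=\Or(r^{-1-\delta})\ .
\label{sas}
\end{equation}
The left-hand side of (\ref{twisteq}) is then
$(b/r)(r^2\partial_r^2\tau-\frac12\tau-\mathcal E\tau)$, where $\mathcal E$ is
an operator of second order in $r\partial_r$ and $\partial_\phi$ with
coefficients $\Or(r^{-\delta})$. This expression tends to zero. Hence
$q\cdot\xi=0$, and
\begin{equation}
r^2\partial_r^2\tau-\frac12\tau=\mathcal E\tau\ . \label{euler}
\end{equation}
Inserting (\ref{tau}) shows that $b'=0$ wherever $b>0$. By continuity $b$ is a
positive constant on the whole circle, and $\tau=\Or(r^{-\delta})$. So far only
$\delta>0$ has been used.

Now let $\delta>\delta_*$. The left-hand side of (\ref{euler}) annihilates
$r^{1+\delta_*}$ and $r^{-\delta_*}$. If $\tau=\Or(r^{-n})$ with $n>\delta_*$,
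neither of these homogeneous solutions can be present, and therefore
\begin{equation}
\tau(r,\phi)=\frac1{\sqrt3}\int_r^\infty
\left[\left(\frac{r'}r\right)^{\delta_*}
-\left(\frac r{r'}\right)^{1+\delta_*}\right]
(\mathcal E\tau)(r',\phi)\,\frac{dr'}{r'}=\Or(r^{-n-\delta})\ .
\end{equation}
By iteration, $\tau$ and all its derivatives decay faster than any power of $r$.

To conclude that $\tau$ vanishes we use a Carleman estimate. The strategy is
that of unique continuation from infinity, due to Mazzeo \cite{Mazzeo} and
applied to Einstein metrics in \cite{Biquard,CD}. In two dimensions the estimate
follows from weighted identities of H\"ormander's type \cite{Hormander}. Let $v$
be a rapidly decaying function supported in $r>r_0$, and let
$\Phi=\lambda\log r$. Then, with the area element of $\gamma$,
\begin{align}
\int e^\Phi(\Delta v)^2&=\int e^\Phi\left[2|B|^2+(\Delta\Phi+2K)|Dv|^2\right],
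\label{C1}\\
\int e^\Phi|Dv|^2&=\int e^\Phi\left[|Dv+vD\Phi|^2+v^2\Delta\Phi\right],
\label{C2}
\end{align}
where $B$ is the symmetric traceless part of $D_iD_jv+D_i\Phi D_jv$. The second
identity is a single integration by parts. For the first, expand
\begin{equation*}
2|B|^2=2|DDv|^2-(\Delta v)^2+2D\Phi\cdot D|Dv|^2-2\Delta v\,D\Phi\cdot Dv
+|D\Phi|^2|Dv|^2\ ,
\end{equation*}
substitute Bochner's formula
$|DDv|^2=D\cdot(\frac12D|Dv|^2-\Delta v\,Dv)+(\Delta v)^2-K|Dv|^2$, and
integrate by parts.

Fix $r_0$ large. By (\ref{asym}), for all large $\lambda$ one has
$\Delta\Phi+2K\geq\lambda b/4r$ in $r>r_0$. Apply (\ref{C1}), and then
(\ref{C2}) with $\lambda-1$ in place of $\lambda$. The result is
\begin{equation}
\int r^\lambda(\Delta v)^2\geq c\lambda\int r^\lambda
\left(\frac{|Dv|^2}r+\frac{v^2}{r^2}\right), \label{Carleman}
\end{equation}
with $c>0$ independent of $\lambda$. On the other hand, (\ref{twisteq}) implies
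$(\Delta\tau)^2\leq c_1(|D\tau|^2/r+\tau^2/r^2)$. Take $v=\chi(r)\tau$, where
the cutoff $\chi$ vanishes near $r_0$ and equals one for $r\geq r_1$. Then
(\ref{Carleman}) gives
\begin{equation}
(c\lambda-c_1)\int_{r>r_1}r^{\lambda-2}\tau^2\leq c_2\,r_1^\lambda\ ,
\end{equation}
with $c_2$ independent of $\lambda$. Letting $\lambda\to\infty$, we obtain
$\tau=0$ for $r>r_1$. Thus $dA=0$, and the metric is locally static near
infinity.

\section{Static field equations and conformal flatness}\label{Static}

Where $dA=0$ one can write locally $ds^2=-N^2dt^2+\gamma$. The Schouten tensor
is block diagonal, with $S^t{}_t=s$ and a spatial block $P_{ij}$ that satisfies
\begin{equation}
D_iD_jN=-N(P_{ij}+s\gamma_{ij})\ ,\qquad \tr P=K\ . \label{hessN}
\end{equation}
Introduce
\begin{equation}
m=N^2s\ ,\qquad F=m+\frac12|DN|^2\ .
\end{equation}
The function $-2F$ is the Gauss curvature of the optical metric $\gamma/N^2$,
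and its gradient determines the Cotton tensor. Indeed, with $c_i=N^{-2}D_iF$,
eq.~(\ref{hessN}) gives
\begin{equation}
C_{it}{}^t=D_is+\frac{sD_iN-P_{ij}D^jN}N=c_i\ ,\qquad
C_{kij}=c_i\gamma_{kj}-c_k\gamma_{ij}\ ,
\end{equation}
where the second formula follows from tracelessness. The divergence is
\begin{equation}
\nabla^\alpha C_{\alpha t}{}^t=D\cdot c\ ,\qquad
\nabla^\alpha C_{\alpha ij}=\frac{D_iD_jF}{N^2}
-\left(D\cdot c+\frac{c\cdot DN}N\right)\gamma_{ij}\ .
\end{equation}
Furthermore, $\Theta^t{}_t=\det P$, $\Theta_{ij}=s(K\gamma_{ij}-P_{ij})$ and
$\sigma_2=\det P+sK$. The trace and the $tt$ component of (\ref{FE}) give
$D\cdot c=-sK$, and eliminating $D\cdot c$ from the spatial components we obtain
\begin{equation}
D_iD_jF=\frac{DN\cdot DF}N\,\gamma_{ij}-mP_{ij}\ ,\qquad \det P+s\tr P=0\ .
\label{static}
\end{equation}

The key point is that these equations close along a single family of curves. Let
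$p_1,p_2$ be the eigenvalues of $P$ and $e$ the unit eigenvector of $p_1$. Work
in a region where $p_1\neq p_2$ and $p_2+s\neq0$. The second equation in
(\ref{static}) is equivalent to $p_1+s=s^2/(p_2+s)$, while (\ref{hessN}) gives
$e(m)=e(F)+N(p_1+s)\,e(N)$. Therefore
\begin{equation}
D_e\,DF=\left(\frac{DN\cdot DF}N-p_1m\right)e\ ,\qquad
e(m)=e\cdot DF+\frac s{p_2+s}\,\frac{e(N)}N\,m\ . \label{ODE}
\end{equation}
For a given solution $g$, this is a linear homogeneous system of ordinary
differential equations for $(DF,m)$ along the integral curves of $e$.

Let us show that the fall-off selects its zero solution. Recall that
$\kappa=b/2$ is constant and that $N^2\sim br$. From (\ref{asym}), (\ref{sas})
and (\ref{hessN}), the eigenvalues can be labelled so that
\begin{equation}
p_1=\Or(r^{-1-\delta})\ ,\qquad p_2=-\frac b{2r}+\Or(r^{-1-\delta})\ ,\qquad
e(N)=\kappa+\Or(r^{-\delta})\ .
\end{equation}
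In addition, $m$ and $F-\kappa^2/2$ are $\Or(r^{-\delta})$. The numbers
\begin{equation}
\mathcal Y=\sup_{N\geq N_0}N^{1+2\delta}|DF|\ ,\qquad
\mathcal M=\sup_{N\geq N_0}N^{2\delta}|m|
\end{equation}
are thus finite. The integral curves of $e$ can be parametrized by $N$ and run
to infinity. Given $\epsilon>0$, for $N_0$ large enough (\ref{ODE}) implies
\begin{equation}
\left|\frac{D}{dN}DF\right|\leq(1+\epsilon)\frac{|DF|}N+\epsilon\frac{|m|}{N^2}\ ,
\qquad
\left|\frac{dm}{dN}\right|\leq\frac2\kappa|DF|+\epsilon\frac{|m|}N\ .
\end{equation}
Integrating from infinity, where $DF$ and $m$ vanish, gives
\begin{equation}
(2\delta-\epsilon)\,\mathcal Y\leq\epsilon\mathcal M\ ,\qquad
(2\delta-\epsilon)\,\mathcal M\leq\frac2\kappa\mathcal Y\ .
\end{equation}
For small $\epsilon$ these inequalities force $\mathcal Y=\mathcal M=0$. In
particular, the Cotton tensor vanishes near infinity.

The metric can now be integrated. We have $s=p_1=0$ and $|DN|=\kappa$. Then
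$P\,DN=0$ by (\ref{hessN}), so that $DN=\kappa e$. Hence $\rho=N/\kappa$ is a
distance function, whose level sets are circles, and
\begin{equation}
\gamma=d\rho^2+W^2d\varphi^2\ ,\qquad p_2=K=-\frac{\partial_\rho^2W}W\ .
\end{equation}
The angular component of (\ref{hessN}) becomes
\begin{equation}
\rho\,\partial_\rho^2W=\partial_\rho W\ , \label{Weq}
\end{equation}
so $W=W_2(\varphi)\rho^2+W_0(\varphi)$, where $W_2>0$ because $K<0$. Choose the
angle $\varphi$ so that $W_2=b/4$, and set $\hat r=b\rho^2/4=N^2/b$. Then
\begin{equation}
\gamma=\frac{d\hat r^2}{b\hat r}+\big(\hat r+\cR(\varphi)\big)^2d\varphi^2\ .
\end{equation}
By (\ref{BC}), the circles of constant $\hat r$ have length
$2\pi\hat r\,(1+o(1))$, which fixes the period of $\varphi$ to be $2\pi$.
Finally, $A$ is closed, and by (\ref{NA}) its period is $-b^{-1}\oint h\,d\phi$.
Thus $A=\frac a2d\varphi+df$, with $a$ given by (\ref{a}) and $f$ a function.
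Setting $t=u+f$ gives (\ref{flower}).

This proves (A). The restriction $\delta>\delta_*$ was needed only to obtain
$\tau=0$. Since the interior played no role, the result also describes the far
field of any bounded stationary source whose metric satisfies (\ref{BC}).

\section{Black hole uniqueness}\label{Global}

Assume the hypotheses of (B). The constant $q\cdot\xi$ vanishes on the whole
region, so that $\tau$ solves a linear homogeneous elliptic equation of second
order with smooth coefficients on $\Sigma$. A solution of such an equation on a
connected manifold vanishes identically if it vanishes on an open set
\cite{Aronszajn}. Hence $dA=0$ on $\Sigma$, and (\ref{hessN}), (\ref{static})
hold everywhere.

Put $W=b\rho^2/4+\cR(\varphi)$. Consider those $\rho_0>0$ for which the
asymptotic coordinates extend to an isometric embedding
\begin{equation}
\Psi:\big((\rho_0,\infty)\times S^1,\ d\rho^2+W^2d\varphi^2\big)
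\longrightarrow(\Sigma,\gamma)\ ,\qquad N\circ\Psi=\kappa\rho\ ,
\end{equation}
with $W>0$. The extension is unique, because the $\rho$-lines are geodesics. Let
$\rho_*$ be the infimum of these values, and suppose that $\rho_*>0$.

As $\rho$ decreases to $\rho_*$, each radial geodesic covers a finite length
with $N\geq\kappa\rho_*$. By hypothesis it has an endpoint in $\Sigma$, and so
it can be continued. Since $S^1$ is compact, $\Psi$ extends smoothly along these
geodesics to $\rho>\rho_*-\epsilon$, for some $\epsilon>0$. The curvature
$K=-b/2W$ has a finite limit at every endpoint. Therefore $W>0$ at
$\rho=\rho_*$, and $\Psi$ is an immersion there.

On the closed curve $\Gamma=\Psi(\{\rho_*\}\times S^1)$, continuity gives
\begin{equation}
DF=0\ ,\qquad m=s=p_1=0\ ,\qquad p_2=K\neq0\ ,
\end{equation}
and $e=DN/\kappa$ is normal to $\Gamma$. Hence $e$ and the coefficients of
(\ref{ODE}) are smooth near $\Gamma$, and the integral curves of $e$ through
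$\Gamma$ fill a neighborhood of it. Uniqueness for (\ref{ODE}) shows that $DF$
and $m$ vanish in this neighborhood. There $|DN|=\kappa$ and (\ref{Weq})
continue to hold, and the radial geodesics are the flow lines of $DN/\kappa$.
Distinct flow lines do not meet, and $N$ is strictly increasing along each of
them, so $\Psi$ remains injective. It is thus an isometric embedding beyond
$\rho_*$, which is a contradiction.

We conclude that $\rho_*=0$, so that $\cR\geq0$. The image of $\Psi$ is open. It
is also closed: if $\Psi(\rho_n,\varphi_n)$ converges to a point $x\in\Sigma$,
then $\rho_n\to N(x)/\kappa>0$, and a subsequence of the $\varphi_n$ converges.
Since $\Sigma$ is connected, $\Psi$ is onto. The closed form $A$ is treated as
before, and the region is the exterior $r>0$ of (\ref{flower}). By (\ref{Sfl}),
the Ricci scalar is bounded there precisely when $\cR>0$. This proves (B).

In particular, a regular solution of positive mass has exactly one horizon,
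which is nondegenerate and is generated by $\xi$. There is no ergoregion, and
there are no horizonless solitons.

\section{Solutions at the critical fall-off}\label{Sharp}

We now show that the mode $\tau\sim r^{-\delta_*}$ of (\ref{euler}) is realized
by solutions of the full nonlinear equations. Take
\begin{equation}
ds^2=d\rho^2+g_{AB}(\rho)\,dx^Adx^B\ ,\qquad x^A=(t,\phi)\ .
\end{equation}
Use an orthonormal frame of the surfaces $\rho=\text{const}$ that is parallel
along $\partial_\rho$, with the timelike vector first, and denote $d/d\rho$ by a
dot. Let $k$ be the shape operator of these surfaces. Because of the symmetry
$x^A\to-x^A$, the Schouten tensor splits into a tangential block $\Pi$ and a
component $p=S_{\rho\rho}$, and likewise $E_{\rho A}=0$. The Riccati and Gauss
equations, and the trace of (\ref{FE}), are
\begin{equation}
\dot k=-k^2-\Pi-p\ ,\qquad \tr\Pi=-\det k\ ,\qquad p=-\frac{\det\Pi}{\tr\Pi}\ .
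\label{S1}
\end{equation}
For tangential vectors $X,Y$, the Cotton tensor is
\begin{equation}
C(\partial_\rho,X,Y)=g(ZX,Y)\ ,\qquad C(X,Y,\partial_\rho)=-g([\Pi,k]X,Y)\ ,
\qquad Z=\dot\Pi+(\Pi-p)k\ .
\end{equation}
Taking its divergence, the traceless tangential part of (\ref{FE}) becomes
\begin{equation}
\left(\dot Z+(\tr k)Z-Zk+k[\Pi,k]-\Pi^2+\sigma\Pi\right)^\circ=0\ , \label{S2}
\end{equation}
where $\circ$ denotes the self-adjoint traceless part.

For $\det k\neq0$, eqs.~(\ref{S1}) and (\ref{S2}) express $\dot k$ and
$\ddot\Pi^\circ$ as rational functions of $(k,\Pi^\circ,\dot\Pi^\circ)$. By
scale invariance, they form a smooth autonomous system for
$y=(\rho k,\rho^2\Pi^\circ,\rho^3\dot\Pi^\circ)$ in the variable $\log\rho$. The
flower with $\cR=a=0$ is a fixed point $y_0$, given by
\begin{equation}
k_0=\rho^{-1}\diag(1,2)\ ,\qquad \Pi_0=\rho^{-2}\diag(0,-2)\ ,\qquad p=Z=0\ .
\end{equation}

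Off-diagonal perturbations decouple at linear order, by time reversal. Let
\begin{equation}
I_s=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
I_a=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
which are respectively self-adjoint and skew-adjoint for the metric
$\diag(-1,1)$. For $k=k_0+f_1I_s$ and $\Pi=\Pi_0+f_2I_s$ one finds, to first
order, $Z=z_sI_s+z_aI_a$ and $[\Pi,k]=2z_aI_a$, where
\begin{equation}
z_s=\dot f_2+\frac{3f_2}{2\rho}-\frac{f_1}{\rho^2}\ ,\qquad
z_a=\frac{f_2}{2\rho}+\frac{f_1}{\rho^2}\ .
\end{equation}
The linearized equations are
\begin{equation}
f_2=-\dot f_1-\frac{3f_1}\rho\ ,\qquad \rho\dot z_s+\frac32(z_s-z_a)=0\ .
\end{equation}
For $f_1=\rho^{n-1}$ one gets $z_s=-n(n+\frac32)\rho^{n-3}$ and
$z_a=-\frac n2\rho^{n-3}$, and the last equation reduces to
\begin{equation}
n(n^2-3)=0\ .
\end{equation}
Thus the linearization $\mathsf L$ at $y_0$ has an eigenvector $y_1$ with
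eigenvalue $-\sqrt3$, for which $Z\neq0$.

Choose $\nu\in(\sqrt3,2\sqrt3)$ such that no eigenvalue of $\mathsf L$ has real
part $-\nu$. The nonlinear system then has a solution
\begin{equation}
y=y_0+\rho^{-\sqrt3}y_1+\Or(\rho^{-\nu})\ . \label{ysol}
\end{equation}
This follows from the usual stable manifold construction \cite{CL}. Write the
equation for the remainder in integral form, integrating from a large $\rho_0$
on the eigenspaces with real part below $-\nu$, and from infinity on the others.
The nonlinear terms are of order $\rho^{-2\sqrt3}$, with Lipschitz constant of
order $\rho^{-\sqrt3}$. The resulting map is therefore a contraction for the
norm $\sup_{\rho\geq\rho_0}\rho^\nu|\cdot|$. The bounds on derivatives follow
from the equation.

The metric is recovered as $g_{AB}=X_A\cdot X_B$, where $X_t$ and $X_\phi$ solve
$\dot X=kX$. Since $\rho(k-k_0)=\Or(\rho^{-\sqrt3})$ and $\sqrt3>1$, integration
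from infinity gives solutions
\begin{equation}
X_t=\frac{b\rho}2\left[\binom10+\Or(\rho^{-\sqrt3})\right],\qquad
X_\phi=\frac{b\rho^2}4\left[\binom01+\Or(\rho^{-\sqrt3})\right].
\end{equation}
By (\ref{S1}), the Schouten tensor of this metric is indeed given by $\Pi$ and
$p$.

One field equation, $H:=E_{\rho\rho}=0$, has not been imposed. The equations
already solved imply that the tangential block of $E$ is $-H/2$ times the
identity. The Bianchi identity $\nabla^\mu E_{\mu\rho}=0$ then reads
\begin{equation}
\dot H+\frac32(\tr k)H=0\ ,
\end{equation}
so either $H=0$ or $\rho^{9/2}H$ has a nonzero limit. But $\rho^4H$ is a smooth
function of $y$ that vanishes at $y_0$, and hence $H=\Or(\rho^{-4-\sqrt3})$. As
$4+\sqrt3>9/2$, it follows that $H=0$.

Finally, set $r=b\rho^2/4$ and $t=u+b^{-1}\log r$. Then
\begin{equation}
g_{u\phi}=\Or(r^{(3-\sqrt3)/2})=\Or(r^{1-\delta_*})\ ,\qquad
g_{r\phi}=\Or(r^{-\delta_*})\ ,
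\end{equation}
and the other components satisfy their conditions in (\ref{BC}) even with
$\delta=1/2$. By (\ref{ysol}), the Cotton tensor is nonzero at large $r$. This
proves (C).

\section{Global charges and thermodynamics}\label{Thermo}

For metrics that obey (\ref{BC0}), the surface integrals of \cite{BTTT}
associated with $\partial_u$ and $\partial_\phi$ are
\begin{equation}
M=\frac1{64\pi G}\oint h_{uu}^2\,d\phi\ ,\qquad
J=\frac1{32\pi G}\oint\left(h_{uu}h_{u\phi}+2\partial_uh_{u\phi}\right)d\phi\ .
\end{equation}
The metrics (\ref{RBF}), including the time-dependent ones, are brought to the
form (\ref{BC0}) by the substitution $\phi\to\phi-a/2r$, $u\to u+a^2/8r$. They
then have $h_{uu}=-b$ and $h_{u\phi}=-ab/2$, so that
\begin{equation}
M=\frac{b^2}{32G}\ ,\qquad J=Ma\ .
\end{equation}
By (A) and (\ref{a}), the same formulas hold for every stationary solution of
positive mass that obeys (\ref{BC0}). Such a solution is therefore determined
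near infinity by $M$, $J$ and $\cR(\phi)$, and it carries no other hair.

According to (B), the thermodynamics of all regular stationary black holes can
be read from (\ref{Kruskal}). The temperature is $T=b/4\pi$, and the angular
velocity of the horizon vanishes. Wald's entropy \cite{Wald} is
\begin{equation}
S_{\rm W}=\frac1{8G}\oint\left(2R^{\mu\nu}-\frac34Rg^{\mu\nu}\right)
g^\perp_{\mu\nu}\,\cR\,d\phi\ ,
\end{equation}
where $g^\perp$ is the metric of the $(U,V)$ plane. By (\ref{Sfl}), the
contraction equals $-2\sigma=b/\cR$ on the bifurcation circle. Hence
\begin{equation}
S_{\rm W}=\frac{\pi b}{4G}\ ,\qquad dM=T\,dS_{\rm W}\ .
\end{equation}
These relations, found in \cite{BTTT} for the explicit solutions, thus hold for
every stationary black hole covered by (B).

The length of the horizon, $L=\oint\cR\,d\phi$, does not enter the first law,
but it limits the angular momentum. At fixed $r$ in (\ref{flower}), consider the
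curve defined by
\begin{equation}
dt+\frac a2d\phi=\frac a2\,\frac{r+\cR(\phi)}{r+L/2\pi}\,d\phi\ ,
\end{equation}
which closes after one turn. For $r=L/2\pi$, the squared norm of its tangent is
$(r+\cR)^2(1-\pi a^2b/8L)$. An exterior without closed timelike curves must
therefore have $L\geq\pi a^2b/8$, that is,
\begin{equation}
J^2\leq\frac1\pi\sqrt{\frac2G}\;L\,M^{3/2}\ .
\end{equation}

Three questions remain outside the scope of these results. We have not treated
solutions of zero mass, and we have not classified the time-dependent ones.
Also, the metrics of Section \ref{Sharp} are constructed only near infinity, and
we do not know whether any of them extends to a regular black hole.

\end{document}
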